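\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\V{\mathcal V}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\im}{im}

\title{Gauss congruences from closed walks:\\
algebraic and hypergeometric constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constant terms of the powers of a Laurent polynomial count weighted closed walks, the standard finite model for Gauss congruence. Zagier asked which sequences arise in this way. We answer this for all sequences with an algebraic generating function: they come from walks on a line. The reason is that, for arbitrary weights, the dimension spanned by the closed walks is the size of the largest Jordan block in the monodromy of their generating function at the origin. We also show that every hypergeometric constant term is built from an integral factorial ratio, and we list the algebraic ones. In particular, Chebyshev's ratio is not a constant term in any number of variables, nor a finite sum of constant terms.
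\end{abstract}

\section{Introduction}

\emph{Gauss congruence} for an integer sequence $(a_n)$ is the requirement that $n$ divide
\[\sum_{e\mid n}\mu(n/e)a_e\]
for all $n\geq1$. Its combinatorial source is a \emph{Lyndon structure}: sets of size $a_n$ with actions of the cyclic groups of order $n$, in which the subgroup of order $e$ has $a_{n/e}$ fixed points. Gossow \cite{Gos} realises every Gauss congruence as a signed count of necklace-like objects called festoons, using infinitely many kinds of bead in general. We study which sequences are reached by the standard finite model, namely closed walks under rotation.

A finite set of weighted steps in $\Z^r$ is a Laurent polynomial $P$, and the closed walks of length $n$ have total weight $\ct(P^n)$, the constant term of $P^n$. More generally, we call $(a_n)_{n\geq0}$ a \emph{constant term} if
\[a_n=\ct(P^nQ)\]
for complex Laurent polynomials $P$ and $Q$ in any number of variables. Zagier \cite{Zag} asked how such sequences can be recognised. Bostan, Straub and Yurkevich \cite{BSY} solved this problem for rational generating functions, and posed the algebraic and hypergeometric cases. Their obstructions are congruences, so they say nothing about a sequence which satisfies those congruences. The difficulty is that the number of variables has no evident bound.

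We settle the algebraic case in Section \ref{sect:algebraic}. Let $d(P)$ be the dimension of the span of those steps which occur in some closed walk (see Definition \ref{def:core}).

\begin{theorem}\label{thm:alg-intro}
A nonzero constant term $\ct(P^nQ)$ has an algebraic generating function if and only if $d(P)\leq1$. The algebraic constant terms are exactly the sequences
\[a_n=\ct\big((P(x)+y)^nQ(x,y)\big),\]
where $x$ and $y$ are single variables. If such a sequence satisfies Gauss congruence, then $a_n=a_0\ct(P(x)^n)$.
\end{theorem}

This rests on a result about all Laurent polynomials, given in Section \ref{sect:monodromy}. It shows that the number $d(P)$ is determined by the series $F_P(t):=\sum_{n\geq0}\ct(P^n)t^n$.

\begin{theorem}\label{thm:mono-intro}
If $d(P)\geq1$, then the monodromy representation of $F_P$ is irreducible and nontrivial, and the largest Jordan block of the monodromy around $t=0$ has size exactly $d(P)$.
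\end{theorem}

In Section \ref{sect:hyper} we show that a hypergeometric constant term has the form $R(n)C^nu_n$, where $R$ is a rational function and $(u_n)$ is an integral ratio of factorials. The ratios with algebraic generating function form three infinite families and $52$ sporadic cases \cite{Bob}. All of them satisfy Gauss congruence, but only two of the families are constant terms.

\begin{theorem}\label{thm:ratio-intro}
A nonconstant integral factorial ratio with algebraic generating function is a finite sum of constant terms if and only if it equals
\begin{equation}\label{eq:families}
\binom{(k+l)n}{kn}\qquad\text{or}\qquad\frac{(2kn)!\,(2ln)!}{(kn)!\,(ln)!\,((k+l)n)!}
\end{equation}
for some $k,l\geq1$. In particular, neither
\[\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}\qquad\text{nor}\qquad\frac{(8n)!\,n!}{(4n)!\,(3n)!\,(2n)!}\]
is such a sum.
\end{theorem}

The first of these ratios is Chebyshev's, and the second has been posed as a test case in lectures of Straub. Theorem \ref{thm:alg-hyper} extends the list to all algebraic hypergeometric sequences. For transcendental generating functions we obtain necessary conditions only, and Zagier's question remains open there.

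The longer proofs are collected in Section \ref{sect:proofs}.

\section{Constant terms}\label{sect:ct}

We isolate the part of a Laurent polynomial which its closed walks can see, and recall the congruence which separates the roles of $P$ and $Q$.

\subsection{Definition}

The \emph{Newton polytope} of $P$ is the convex hull of its exponents.

\begin{definition}\label{def:core}
Suppose the Newton polytope of $P$ contains the origin, and take the smallest face which does so. The \emph{essential dimension} $d(P)$ is the dimension of this face, and the \emph{core} $P_0$ is the sum of the terms of $P$ lying on it. If the polytope misses the origin, set $d(P):=0$ and $P_0:=0$.
\end{definition}

Invertible monomial substitutions preserve constant terms, so we regard $P_0$ as a Laurent polynomial in $d(P)$ variables. When $d(P)\geq1$, its Newton polytope has the origin as an interior point.

\begin{lemma}\label{lem:core}
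We have $F_P=F_{P_0}$. For every $Q$ there is a Laurent polynomial $Q'$, in the variables of $P_0$ and one further variable $y$, such that $\ct(P^nQ)=\ct((P_0+y)^nQ')$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Let $Q_j$ be the part of $(P-P_0)^jQ$ whose exponents lie in the span of the exponents of $P_0$. Some linear form vanishes on this span and is positive on the exponents of $P-P_0$. Hence $Q_j=0$ for large $j$, and for all $j\geq1$ when $Q=1$. The binomial theorem gives
\begin{equation}\label{eq:core}
\ct(P^nQ)=\sum_j\binom nj\ct(P_0^{n-j}Q_j),
\end{equation}
so we can take $Q'=\sum_jQ_jy^{-j}$.
\end{proof}

\begin{example}
Suppose $P$ has nonnegative integer coefficients, and read the coefficient of $x^m$ as a number of colours for the step $m$. The words of length $n$ in these steps with sum zero are counted by $\ct(P^n)$, and form a Lyndon structure under rotation. In the language of \cite{Gos}, they are the festoons of type $(n,0)$ on a finite set of beads of length one.
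\end{example}

\subsection{Congruences}

We reduce complex numbers modulo primes as follows. Let $A\subset\C$ be a finitely generated ring and let $0\neq\delta\in A$. By the Nullstellensatz, $A[1/\delta]$ has a homomorphism to a number field. It therefore has a homomorphism to a field of characteristic $p$ for all large primes $p$, and to $\F_p$ for infinitely many $p$. We call these \emph{specialisations}.

Over $\Q$, the next two statements come from \cite{BSY}.

\begin{lemma}\label{lem:cong}
Let $a_n=\ct(P^nQ)$, where $P$ and $Q$ have coefficients in $A$, and fix $k\geq0$. If $p$ is a large prime, then for all $n\geq0$:
\[a_{pn+k}\equiv a_k\ct(P^n)^p\pmod{pA}.\]
\end{lemma}
\begin{proof}
If $P^n=\sum_m c_mx^m$ then $P^{pn}\equiv\sum_m c_m^px^{pm}$. For large $p$, no nonzero exponent of $P^kQ$ is divisible by $p$.
\end{proof}

\begin{corollary}\label{cor:gauss}
If a finite sum $a_n=\sum_i\ct(P_i^nQ_i)$ satisfies Gauss congruence, then $a_n=\sum_i\ct(Q_i)\ct(P_i^n)$.
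\end{corollary}
\begin{proof}
Gauss congruence implies $a_{pn}\equiv a_n\pmod p$. By Lemma \ref{lem:cong} with $k=0$, the difference of the two sides vanishes under every specialisation to $\F_p$ with $p$ large. So it is zero.
\end{proof}

\section{Monodromy}\label{sect:monodromy}

We recover the essential dimension from the analytic continuation of $F_P$. In one variable we describe this continuation explicitly.

\subsection{Main result}

Let $F$ be a convergent power series which continues analytically along all paths avoiding a finite subset of $\C$. Fix a base point near $0$, and let $\V(F)$ be the complex span of the branches of $F$ there. This is the \emph{monodromy representation} of $F$. We write $\sigma$ for the action of a small loop around $0$. When comparing several series, we remove the same finite set for all of them. If $F$ is algebraic, then its monodromy group is finite.

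\begin{theorem}\label{thm:mono}
Let $P$ be a complex Laurent polynomial with $d:=d(P)\geq1$. Then:
\begin{itemize}
\item The representation $\V(F_P)$ is irreducible and nontrivial.
\item Every Jordan block of $\sigma$ has size at most $d$, and exactly one block has size $d$ and eigenvalue $1$.
\item The monodromy is defined over $\Z$. It preserves a nondegenerate bilinear form, which is symmetric for odd $d$ and alternating for even $d$.
\end{itemize}
\end{theorem}

This contains Theorem \ref{thm:mono-intro}. When $d(P)=0$, the core is a constant and $F_P=1/(1-P_0t)$.

\begin{remark}
For $P$ nondegenerate with respect to a reflexive polytope, the block of size $d$ is the maximal unipotency familiar from mirror symmetry, where the Hodge theory is governed by the polytope \cite{Bat}. Irreducibility is stated as a remark in \cite{CCGGK}. To exclude all representations of a sequence we need a proof with no genericity hypothesis, and this is what we supply. The idea of treating arbitrary $P$ by resolving it on a compactified torus is due to Duistermaat and van der Kallen \cite{DvdK}, who used it to show that $F_P$ has a finite radius of convergence.
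\end{remark}

\subsection{One variable}

Let $P\in\C[x,x^{-1}]$ have poles of orders $k,l\geq1$ at $0$ and $\infty$. For small $t$, the equation $tP(x)=1$ has $k$ small roots and $l$ large roots. Monodromy permutes the roots transitively, and these two sets are the cycles of $\sigma$. Let $v$ be the function equal to $l/(k+l)$ on the small roots and $-k/(k+l)$ on the large roots. Let $V$ be the real span of its monodromy orbit, and let $\Sigma\subset V^*$ be the set of functionals given by evaluation at a root.

\begin{proposition}\label{prop:one}
We have $V\otimes\C\cong\V(F_P)$, and Theorem \ref{thm:mono} holds for $d=1$. The set $\Sigma$ is a monodromy orbit on which $v$ takes exactly two values, and each of the two level sets is a single $\sigma$-orbit.
\end{proposition}
\begin{proof}
Send a function $w$ on the roots to $\sum_x w(x)\,tx'(t)/x(t)$. This map commutes with monodromy. By the residue theorem applied to $dx/(x(1-tP))$, it sends the indicator function of the small roots to $F_P$. It kills the constants, since the product of all roots is independent of $t$. So it sends $v$ to $F_P$.

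Decompose the space of complex functions with sum zero into irreducibles. None is trivial, by transitivity. The vectors in this space fixed by $\sigma$ form the line $\C v$, so $v$ lies in a single summand. This summand is $V\otimes\C$, and it maps isomorphically to $\V(F_P)$. The remaining claims follow from the permutation action.
\end{proof}

\section{Algebraic sequences}\label{sect:algebraic}

We combine the last two sections. A congruence removes the factor $Q$, after which monodromy bounds the dimension.

\subsection{Characterisation}

Fix a finite sum $a_n=\sum_i\ct(P_i^nQ_i)$ with generating function $F$.

\begin{lemma}\label{lem:sections}
If $F$ is algebraic, then so is $S_k:=\sum_i\ct(P_i^kQ_i)F_{P_i}$ for every $k\geq0$.
\end{lemma}

\begin{theorem}\label{thm:alg}
The series $F$ is algebraic if and only if
\[\sum_{i:\,d(P_i)\geq2}\ct(P_i^nQ_i)=0\]
for every $n\geq0$.
\end{theorem}
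\begin{proof}
Suppose $d(P)\leq1$. By \eqref{eq:core}, the generating function of $\ct(P^nQ)$ is the constant term of $\sum_jt^jQ_j/(1-tP_0)^{j+1}$. This is a sum of residues of a rational function in one variable, so it is algebraic. This proves sufficiency.

Now let $F$ be algebraic. By Lemma \ref{lem:sections} and the previous paragraph, the series
\[S_k':=\sum_{i:\,d(P_i)\geq2}\ct(P_i^kQ_i)F_{P_i}\]
is algebraic. By Theorem \ref{thm:mono}, it lies in a sum of irreducible representations on each of which $\sigma$ has infinite order. Such a sum has no nonzero subrepresentation with finite monodromy, so $S_k'=0$. Setting $t=0$ gives the result for $n=k$.
\end{proof}

Taking a single summand, and applying Lemma \ref{lem:core} and Corollary \ref{cor:gauss}, we obtain Theorem \ref{thm:alg-intro}.

\subsection{Consequences}

\begin{example}
Take a finite set of steps whose convex hull contains a neighbourhood of the origin in $\R^d$, where $d\geq2$, and give the steps nonzero complex weights. The generating function for walks with a given endpoint is then zero or transcendental. For positive weights and even $d$, this is classically deduced from the factor $n^{-d/2}$ in the asymptotics. For odd $d$, that factor is no obstruction to algebraicity.
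\end{example}

Whether a given algebraic series has the form $F_P$ now becomes a finite question.

\begin{proposition}\label{prop:finite}
Suppose $F=F_P$ is algebraic and not rational. Then $P$ can be chosen in $\C[x,x^{-1}]$ so that $\C(x)$, viewed as an extension of $\C(t)$ through $t=1/P(x)$, embeds in the Galois closure of $\C(t,F)$.
\end{proposition}
\begin{proof}
We have $d(P)=1$, so we may use Proposition \ref{prop:one}. The orbit $\Sigma$ is a quotient of the set of roots, and so corresponds to a field between $\C(t)$ and $\C(x)$. This field lies in the Galois closure of $\C(t,F)$, since a loop acting trivially on $\V(F)$ acts trivially on $\Sigma$. By L\"uroth's theorem it has the form $\C(w)$. As $\sigma$ has two orbits on $\Sigma$, there are two points above $t=0$, which we place at $w=0$ and $w=\infty$. Their preimages are $x=0$ and $x=\infty$, so $w$ is a monomial in $x$. Hence $P$ is a Laurent polynomial in $w$, and passing from $x$ to $w$ does not change $F_P$.
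\end{proof}

The Galois closure has finitely many subfields containing $\C(t)$. Each gives at most one candidate for $P$, up to substitutions $x\mapsto cx^{\pm1}$.

\section{Hypergeometric sequences}\label{sect:hyper}

We turn to \cite[Question 1.8]{BSY}. A sequence of rational numbers is \emph{hypergeometric} if, for large $n$, it is nonzero and $a_{n+1}/a_n$ is a rational function of $n$.

\subsection{Background}

A \emph{factorial ratio} of \emph{height} $h$ is a sequence
\[u_n=\frac{(e_1n)!\cdots(e_rn)!}{(f_1n)!\cdots(f_{r+h}n)!},\qquad\sum_ie_i=\sum_jf_j,\]
where the $e_i$ and $f_j$ are positive integers. We attach to it the functions
\[\chi_u(z):=\frac{\prod_i(1-z^{e_i})}{\prod_j(1-z^{f_j})}\qquad\text{and}\qquad\lambda(x):=\sum_i\lfloor e_ix\rfloor-\sum_j\lfloor f_jx\rfloor.\]
The ratio is determined by $\chi_u$. Write the zeros and poles of $\chi_u$, with multiplicity, as $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$ with $\alpha_j,\beta_j\in(0,1]$. Then $u_n=C^n\prod_j(\alpha_j)_n/(\beta_j)_n$ for some $C\in\Q^\times$, where $(\alpha)_n$ is the rising factorial.

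The periodic step function $\lambda$ jumps up at the $\alpha_j$ and down at the $\beta_j$, and $\lambda(x)+\lambda(1-x)=h$ for all but finitely many $x\in[0,1]$. For large primes $p$, the $p$-adic valuation satisfies
\begin{equation}\label{eq:val}
v_p(u_n)=\lambda(n/p)\qquad(0\leq n<p).
\end{equation}
By Landau's criterion, all $u_n$ are integers if and only if $\lambda\geq0$ (see \cite{Bob}). An integral ratio other than $u_n=1$ has $h\geq1$, and its generating function $F_u$ is algebraic exactly when $h=1$ \cite{RV}. Integral ratios satisfy Gauss congruence. We need only the consequence $u_{pn}\equiv u_n\pmod p$, which follows from Wilson's theorem.

We use two classical results. The first is due to Levelt (see \cite[Sections 2 and 3]{BH}).

\begin{proposition}\label{prop:levelt}
If $h\geq1$, then $\V(F_u)$ is irreducible. Its monodromy group is generated by $\sigma$ and an element $s$ with $s-1$ of rank one, and
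\[\frac{\det(1-z\sigma s)}{\det(1-z\sigma)}=\chi_u(z).\]
Moreover, $\sigma$ has a single Jordan block with eigenvalue $1$, which has size $h$.
\end{proposition}

The second is Galochkin's theorem (see \cite{Riv}). In a hypergeometric $G$-function, the irrational parameters occur in pairs $(\alpha)_n/(\beta)_n$ with $\alpha-\beta$ a nonnegative integer. Each such pair is a polynomial in $n$, which gives the following form of the theorem.

\begin{proposition}\label{prop:galochkin}
Let $(a_n)$ be hypergeometric. Suppose that for some integer $M\geq1$ we have $M^{n+1}a_n\in\Z$ and $|a_n|\leq M^{n+1}$ for all $n$. Then for large $n$ there is a unique expression
\[a_n=R(n)\,C^n\prod_j\frac{(\alpha_j)_n}{(\beta_j)_n}\]
with $R\in\Q(n)$, $C\in\Q^\times$ and disjoint multisets $\{\alpha_j\},\{\beta_j\}\subset\Q\cap(0,1]$. The poles of $R$ are rational.
\end{proposition}

\subsection{Characterisation}

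\begin{theorem}\label{thm:hyper}
Suppose $a_n=\ct(P^nQ)$ is hypergeometric. Then there are $C\in\Q^\times$, $R\in\Q(n)$ and an integral factorial ratio $(u_n)$ of height $d(P)$ such that for every $n\geq0$:
\[\ct(P^n)=C^nu_n\qquad\text{and}\qquad a_n=R(n)C^nu_n.\]
\end{theorem}

\begin{remark}
The arithmetic half of the proof follows the method which \cite[Section 6]{BSY} applies to one family of sequences. The equality of height and dimension comes from Theorem \ref{thm:mono}.
\end{remark}

In height one, the monodromy is described by both Proposition \ref{prop:one} and Proposition \ref{prop:levelt}. Very few groups fit both descriptions.

\begin{lemma}\label{lem:roots}
Let $G=\langle\sigma,s\rangle$ be a finite irreducible group of orthogonal maps of a real vector space $V$, where $s$ is a reflection. Let $v\in V$ be fixed by $\sigma$. Suppose $\Sigma\subset V^*$ is a $G$-orbit on which $v$ takes exactly two values, and that each level set is a single $\sigma$-orbit. Then for some $k,l\geq1$:
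\[\frac{\det(1-z\sigma s)}{\det(1-z\sigma)}=\frac{1-z^{k+l}}{(1-z^k)(1-z^l)}\quad\text{or}\quad\frac{(1+z^k)(1+z^l)}{1-z^{k+l}}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ratio-intro}]
By the binomial theorem and the beta integral, the ratios in \eqref{eq:families} equal $\ct(P^n)$ for
\begin{equation}\label{eq:P}
P=x^{-k}(1+x)^{k+l}\qquad\text{and}\qquad P=(2+x+x^{-1})^k(2-x-x^{-1})^l.
\end{equation}
Conversely, let $u_n=\sum_i\ct(P_i^nQ_i)$ be integral of height one. By Corollary \ref{cor:gauss}, $F_u$ is a linear combination of the $F_{P_i}$. The representations $\V(F_u)$ and $\V(F_{P_i})$ are all irreducible, so $\V(F_u)\cong\V(F_{P_i})$ for some $i$. This representation is nontrivial with finite image, so $d(P_i)=1$. Propositions \ref{prop:one} and \ref{prop:levelt} now give the hypotheses of Lemma \ref{lem:roots}. Its two conclusions are the functions $\chi_u$ of the two ratios in \eqref{eq:families}.

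For those ratios $\chi_u$ has nonnegative Taylor coefficients. For the two final examples in the theorem, $\chi_u(z)=1-z+\cdots$.
\end{proof}

\begin{theorem}\label{thm:alg-hyper}
A hypergeometric sequence with algebraic generating function is a constant term if and only if
\[a_n=R(n)C^nu_n\]
for every $n\geq0$, where $C\in\Q^\times$, the function $R\in\Q(n)$ is finite on $\Z_{\geq0}$, and $u_n$ is $1$ or one of the ratios in \eqref{eq:families}.
\end{theorem}

\begin{example}
The Fuss--Catalan numbers $\binom{(l+1)n}{n}/(ln+1)$ are constant terms. On the other hand, let $(u_n)$ be one of the $52$ sporadic ratios. Then $R(n)u_{cn}$ is not a constant term for any integer $c\geq1$ and any nonzero $R\in\Q(n)$, by Theorems \ref{thm:hyper} and \ref{thm:ratio-intro}.
\end{example}

\section{Proofs}\label{sect:proofs}

We use the following standard Hodge theory. Let $X$ be a smooth projective variety of dimension $d$ with a nonconstant morphism $t:X\to\PP^1$, whose fibre $X_0$ is supported on a simple normal crossing divisor. Let $H:=H^{d-1}(X_t,\C)$ for a small $t\neq0$, and let $N$ be the logarithm of the unipotent part of $\sigma$ on $H$.
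\begin{itemize}
\item[(H1)] The monodromy representation on $H$ is semisimple \cite[4.2.6]{Del}.
\item[(H2)] We have $N^d=0$, and the limit mixed Hodge structure on $H$ has $W_0H=\im N^{d-1}$ \cite[Chapter 11]{PS}.
\item[(H3)] If $U$ is the preimage of a small disc about $0$, then $H^{d-1}(X_0)\cong H^{d-1}(U)\to H$ is a morphism of mixed Hodge structures with image $\ker(\sigma-1)$. This is the local invariant cycle theorem (see \cite[Chapter 11]{PS} and \cite[6.2.9]{BBD}).
\item[(H4)] If $D\subset X$ is a simple normal crossing divisor, then the $d^{\text{th}}$ step of the Hodge filtration on $H^d(X\setminus D)$ is $H^0(X,\Omega^d(\log D))$. The graded piece of weight $2d$ has type $(d,d)$ \cite[Section 3.2]{Del}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By Lemma \ref{lem:core} and Proposition \ref{prop:one}, we may assume that $P$ has $d\geq2$ variables and that the origin is interior to its Newton polytope. Set $T:=(\C^\times)^d$.

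(a) \emph{We compactify.} Let $-m$ be a vertex of the polytope. The linear forms minimised there fill a cone of full dimension, which contains a basis of the dual lattice. In the corresponding monomial coordinates we have $P=x^{-m}P^*$, where $P^*$ is a polynomial with $P^*(0)\neq0$. Every $m_i$ is positive because the origin is interior. The function
\[t:=1/P=x^m/P^*\]
is a morphism from $\C^d\setminus\{x^m=P^*=0\}$ to $\PP^1$. This open set contains $T$ and the point $o:=(0,\dots,0)$. By resolution of singularities, it embeds in a smooth projective variety $X$ such that $t$ extends to $X$ and $D:=X\setminus T$ is a simple normal crossing divisor. We have $X_0\subseteq D$, and we set $Y:=X\setminus X_0$.

(b) \emph{The form $\omega:=d\log x_1\wedge\dots\wedge d\log x_d$ is regular on $Y$.} It has at most a simple pole along each component $E$ of $D$. For this step only, choose monomial coordinates in which $x_2,\dots,x_d$ have order zero along $E$ and $x_1$ has order $w\geq0$. The residue of $\omega$ along $E$ is
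\[\pm w\,d\log x_2\wedge\dots\wedge d\log x_d.\]
If this is nonzero, then $w>0$ and $x_2,\dots,x_d$ are algebraically independent on $E$. Writing $P=\sum_jx_1^jP_j(x_2,\dots,x_d)$, every nonzero $P_j$ then has order zero along $E$. Some $j<0$ occurs, since the origin is interior. So $P$ has a pole along $E$, which means that $E\subseteq X_0$.

It follows that the equation $\omega=d\log t\wedge\eta$ defines a holomorphic $(d-1)$-form $\eta_t$ on each smooth fibre $X_t$ with $t\in\C^\times$.

(c) \emph{The series $F_P$ is a period of $\eta_t$.} Take the analytic coordinates $z_1=x_1(P^*)^{-1/m_1}$ and $z_i=x_i$ ($i\geq2$) at $o$, so that $t=z^m$. For small $\eps>0$, set
\[U:=\{|t|<\eps^{m_1+\dots+m_d}\}\subset X\qquad\text{and}\qquad Z:=\{|z_1|=\dots=|z_d|<\eps\}.\]
Then $Z$ is a cone over a real $d$-torus. It is closed in $U$ and meets $X_0$ only at $o$. The map $t$ is a submersion on $Z\setminus\{o\}$, so $Z$ meets every other fibre in $U$ transversally, in a compact $(d-1)$-cycle $\gamma_t$. The function
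\[\phi(t):=\frac1{(2\pi i)^{d-1}}\int_{\gamma_t}\eta_t\]
is holomorphic and single-valued on a punctured disc. With suitable orientations, Fubini's theorem shows that its $n^{\text{th}}$ Laurent coefficient is
\[\frac1{(2\pi i)^d}\int_{|z_1|=\dots=|z_d|=\eps/2}P^n\omega.\]
Near $o$, this torus is homologous in the complement of the coordinate hyperplanes to $|x_1|=\dots=|x_d|=\eps/2$. So the coefficient is $\ct(P^n)$ for $n\geq0$. It is zero for $n<0$, as $P^n$ is then holomorphic and vanishes at $o$. Hence $\phi=F_P$.

(d) \emph{The Poincar\'e dual $[\gamma]\in H$ of $\gamma_t$ spans $L:=\ker(\sigma-1)\cap\im N^{d-1}$.} By (H2), (H3) and strictness for the weight filtration, $L$ is the image of $W_0H^{d-1}(X_0)$.

The cone $Z$ is a Borel--Moore cycle of dimension $d+1$, so it has a class $\xi\in H^{d-1}_Z(U)$. By transversality, $\xi$ restricts to $\pm[\gamma]$ on $X_t$. Its restriction to $X_0$ comes from the local cohomology $H^{d-1}_{\{o\}}(X_0)$. In a Zariski neighbourhood of $o$, the set $X_0$ agrees with the cone $K:=\C^d\setminus T$. We therefore have isomorphisms of mixed Hodge structures
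\[H^{d-1}_{\{o\}}(X_0)\cong H^{d-1}_{\{o\}}(K)\cong H^{d-1}_c(K)\cong H^d_c(T),\]
the last because $H^j_c(\C^d)=0$ for $j<2d$. Since $H^d_c(T)$ has weight zero, $[\gamma]\in L$. Also $[\gamma]\neq0$, since $F_P(0)=1$.

It remains to bound $\dim L$. In the exact sequence
\[H^{d-1}(X)\to H^{d-1}(X_0)\to H^d_c(Y),\]
the first term is pure of weight $d-1>0$. So $W_0H^{d-1}(X_0)$ embeds in $W_0H^d_c(Y)$, which is dual to the graded piece of $H^d(Y)$ of weight $2d$. Applying (H4) to the reduced divisor $X_0$ and to $D$, we obtain
\[\dim L\leq\dim H^0(X,\Omega^d(\log X_0))\leq\dim H^0(X,\Omega^d(\log D))\leq\dim H^d(T)=1.\]

(e) \emph{We conclude.} The dimension of $L$ is the number of Jordan blocks of $\sigma$ on $H$ with size $d$ and eigenvalue $1$. So there is exactly one, and no block is larger by (H2). Decompose $H$ into irreducibles using (H1). Both $\sigma$ and $N$ preserve the summands, so the line $L$ lies in one summand $V$. This summand contains the block, and is spanned by the orbit of the integral class $[\gamma]$.

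The map $g\mapsto\int_{X_t}g\wedge\eta_t$ sends $H$ to germs of holomorphic functions and commutes with monodromy. By (c), it sends $[\gamma]$ to a nonzero multiple of $F_P$. It therefore gives an isomorphism $V\cong\V(F_P)$.

Finally, the cup product on $H$ is invariant, nondegenerate and $(-1)^{d-1}$-symmetric. Its restriction to $V$ is either nondegenerate or zero. In the second case $V\subseteq V^\perp$, and $H/V^\perp\cong V^*$ would be another constituent with a unipotent block of size $d$. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sections}]
Let $E(t,y)$ be the minimal polynomial of $F$, of total degree $e$, so that $E_y(t,F)\neq0$. We claim that $S_kE_y(t,F)$ lies in the span of the series $t^iF^j$ with $i+j\leq e$.

Suppose not. Choose a basis $B$ of the span from among these series. Let $A$ be generated by the coefficients of $E$, of all $P_i$ and $Q_i$, and of the expressions for the $t^iF^j$ in the basis $B$. The matrix of Taylor coefficients of $B\cup\{S_kE_y(t,F)\}$ has a nonzero maximal minor in $A$. Choose a specialisation to $\F_p$, with $p>k$ large, under which this minor and $E_y(t,F)$ remain nonzero. We now work over $\F_p$, where Lemma \ref{lem:cong} gives $S_k=\sum_na_{pn+k}t^n$.

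We compute this series by the residue method of \cite{BCCD}. Write
\[yE_yE^{p-1}=\sum_{0\leq i,j<p}t^iy^jE_{ij}^p,\]
where each $E_{ij}\in\F_p[t,y]$ has total degree at most $e$. Divide by $E^p$ and take residues at the simple root $y=F$, over the field $\F_p((t))$. Setting $\rho_{ij}:=E_{ij}(t,F)/E_y(t,F)$, the polar part of $(E_{ij}/E)^p$ is $\rho_{ij}^p/(y-F)^p$. The residue of $y^j/(y-F)^p$ is $1$ for $j=p-1$ and $0$ for smaller $j$. Hence
\[F(t)=\sum_{i=0}^{p-1}t^i\rho_{i,p-1}(t)^p=\sum_{i=0}^{p-1}t^i\rho_{i,p-1}(t^p).\]
Comparing exponents congruent to $k$ modulo $p$ gives $S_k=\rho_{k,p-1}$. So $S_kE_y(t,F)=E_{k,p-1}(t,F)$ lies in the span of $B$ over $\F_p$, which contradicts the nonvanishing of the minor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Specialising $P$ and $Q$ to a number field does not change the rational numbers $a_n$, and shows that they satisfy the bounds of Proposition \ref{prop:galochkin}. Write $a_n$ in the form given there, and let $M$ be a common denominator of the $\alpha_j$ and $\beta_j$. Let $\langle x\rangle$ denote the representative of $x$ modulo $\Z$ in $(0,1]$. For $c$ coprime to $M$, set
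\[w^{(c)}_n:=C^n\prod_j\frac{(\langle c\alpha_j\rangle)_n}{(\langle c\beta_j\rangle)_n}.\]

Fix $c$, $n$ and a large $k$, and let $p$ be a large prime with $pc\equiv1\pmod M$. If $\alpha$ is any of the parameters, then the factors of $(\alpha+k)_{pn}$ divisible by $p$ are $p(\langle c\alpha\rangle+i)$ for $0\leq i<n$. The other factors have product $(-1)^n$ modulo $p$. Also $R(pn+k)\equiv R(k)$ and $C^p\equiv C$, so
\[a_{pn+k}\equiv a_kw_n^{(c)}\pmod p.\]
As $a_k\neq0$, Lemma \ref{lem:cong} shows that $(\ct(P^n)-w_n^{(c)})^p$ vanishes under every specialisation to characteristic $p$. There are infinitely many such $p$, so $\ct(P^n)=w_n^{(c)}$ for all $n$ and $c$. Call this sequence $(w_n)$.

The rational function $w_{n+1}/w_n$ is independent of $c$. Hence the multisets $\{e^{2\pi i\alpha_j}\}$ and $\{e^{2\pi i\beta_j}\}$ are Galois stable, and so are the zeros and poles of $\chi_u$ for some factorial ratio. After changing $C$, we have $w_n=C^nu_n$. The $w_n$ lie in a finitely generated ring, so for large $p$ they are all $p$-integral. By \eqref{eq:val} we have $\lambda\geq0$, so $(u_n)$ is integral. If $h=0$, then $F_P$ is rational and $d(P)=0$. Otherwise $h=d(P)$, by comparing Jordan blocks in Theorem \ref{thm:mono} and Proposition \ref{prop:levelt}.

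We know that $a_n=R(n)w_n$ for large $n$. For any $k\geq0$ and large $p$, Lemma \ref{lem:cong} gives $a_{p+k}\equiv a_kw_1$ and $w_{p+k}\equiv w_kw_1\not\equiv0$. So $R(p+k)\equiv a_k/w_k\pmod p$ for all large $p$. It follows that $R$ is finite at $k$ and $a_k=R(k)w_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
Scale $v$ so that its two values on $\Sigma$ differ by $1$. Set $\alpha:=v-sv$, which is nonzero since $G$ fixes no nonzero vector. Scale the inner product so that $(\alpha,\alpha)=2$, and use it to identify $V^*$ with $V$. Then $sw=w-(w,\alpha)\alpha$ and $(v,\alpha)=1$.

We first show that $\Phi:=G\alpha$ is a simply-laced root system. For $u\in\Sigma$ and $g\in G$, the numbers $(u,gv)$ take only two values. Hence
\[(u,g\alpha)=(u,gv)-(u,gsv)\qquad\text{and}\qquad(gv,\alpha)(u,\alpha)=(u,gv)-(u,sgv)\]
both lie in $\{0,\pm1\}$. As $\Sigma$ spans $V$, some $u$ has $(u,\alpha)=\pm1$, and so $(gv,\alpha)\in\{0,\pm1\}$. In particular, $(g\alpha,\alpha)=(gv-gsv,\alpha)$ is an integer. Thus $\Phi$ is a root system whose Weyl group lies in $G$. Moreover, $v$ and all $u\in\Sigma$ are \emph{minuscule}, meaning that they pair with every root to give $0$ or $\pm1$.

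The span of the roots $\sigma^j\alpha$ is stable under $\sigma$ and $s$, so
\begin{equation}\label{eq:span}
\text{the roots $\sigma^j\alpha$ span $V$, and $(v,\sigma^j\alpha)=1$ for all $j$.}
\end{equation}

Next we reduce to irreducible $\Phi$. Let $V=V_1\oplus\dots\oplus V_c$ be the decomposition into spans of components, with $\alpha\in V_1$. By \eqref{eq:span}, $\sigma$ permutes the $V_i$ cyclically and $v$ projects nontrivially to each. If $u\in\Sigma$ projects nontrivially to $V_i$, then $(wu,v)$ is nonconstant as $w$ runs over the Weyl group of that component. Two such components would give at least three values, so each $u$ lies in a single $V_i$. Replace $(V,\sigma,v,\Sigma)$ by $V_1$, $\sigma^c$, the projection of $v$, and $\Sigma\cap V_1$. The condition on level sets and \eqref{eq:span} are preserved, and the original determinants are recovered by substituting $z^c$ for $z$. So we may assume that $c=1$.

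We now run through the root systems, using their minuscule weights and automorphisms from \cite{Bou}. The standard basis vectors are denoted by $\eps_i$.

\emph{Type $A_{m-1}$.} The coordinates of $v$ take two values, on sets $I$ and $J$, and $\alpha=\eps_i-\eps_j$ with $i\in I$ and $j\in J$. We have $\sigma=\pm\tau$ for a permutation $\tau$, and we may compute the quotient of determinants on $\R^m$. By \eqref{eq:span}, every index lies in the cycle of $\tau$ through $i$ or $j$.

If $\sigma=\tau$, then $I$ and $J$ are the cycles of $\tau$, and $\tau s$ is an $m$-cycle. This gives the first formula.

If $\sigma=-\tau$, then $\tau$ exchanges $I$ and $J$, so its cycles have even length. Were $i$ and $j$ in different cycles, the indicator vector of the proper subset $\{\tau^{2r}i,\tau^{2r}j\mid r\in\Z\}$ would be orthogonal to all the roots in \eqref{eq:span}. So $\tau$ is an $m$-cycle, and $\tau s$ has two cycles of odd lengths $k$ and $l$. This gives the second formula.

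\emph{Type $D_m$ with $m\geq4$.} After applying an automorphism, either $v=(\frac12,\dots,\frac12)$ and $m\geq5$, or $v=\eps_1$. In both cases $\sigma$ is a signed permutation. (For $m=4$, this holds because $\sigma$ preserves the Weyl orbit of $\eps_1$.)

In the first case $\sigma$ is a permutation and $\alpha=\eps_i+\eps_j$. Again every index lies in the cycle through $i$ or $j$. If these cycles were different, the difference of their indicator vectors would be orthogonal to all the roots in \eqref{eq:span}. So $\sigma$ is an $m$-cycle, and $\sigma s$ has two cycles, each with one sign change. This gives the second formula.

In the second case $\alpha=\eps_1\pm\eps_i$. By \eqref{eq:span}, $\sigma$ permutes $\pm\eps_2,\dots,\pm\eps_m$ in a single cycle. So $\sigma$ has order $2(m-1)$ and exchanges the two orbits of half-spin weights. Since $v$ takes three values on $\{\pm\eps_1,\dots,\pm\eps_m\}$, the set $\Sigma$ must consist of all vectors $(\pm\frac12,\dots,\pm\frac12)$. Its level sets have size $2^{m-1}>2(m-1)$, so they are not $\sigma$-orbits. This case does not occur.

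\emph{Types $E_6$ and $E_7$.} On a Weyl orbit of nonzero minuscule weights, $v$ takes the three values $\frac43,\frac13,-\frac23$ (up to a common sign) in type $E_6$, and the four values $\pm\frac32,\pm\frac12$ in type $E_7$. So these types do not occur. Type $E_8$ has no nonzero minuscule weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg-hyper}]
If $a_n=\ct(P^nQ)$, then $d(P)\leq1$ by Theorem \ref{thm:alg}. The stated form follows from Theorems \ref{thm:hyper} and \ref{thm:ratio-intro}.

Conversely, let $(a_n)$ have the stated form. We may take $C=1$. By Eisenstein's theorem on algebraic series, Proposition \ref{prop:galochkin} applies. So the poles of $R$ are rational, and all $a_n$ are $p$-integral for large $p$.

We first locate the poles. Suppose $R$ has a pole of order $e\geq1$ at $-\theta$. If $\theta\in\Z$, then $\theta\geq1$. Taking $n=p-\theta$ in \eqref{eq:val} gives $e\leq h\leq1$, so the pole is simple and $1$ is among the $\beta_j$. If $\theta\notin\Z$, take large primes $p\equiv\pm1$ modulo the denominator of $\theta$, and put $n=p\langle\pm\theta\rangle-\theta$. Then $v_p(R(n))=-e$, so for both signs:
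\[\lambda(\langle\pm\theta\rangle-\theta/p)\geq e.\]
Again $e=h=1$. Since $\lambda(x)+\lambda(1-x)=1$, the function $\lambda$ jumps at $\langle\theta\rangle$, downwards if $\theta>0$ and upwards if $\theta<0$. Hence all poles of $R$ are simple, and they lie among the points
\begin{equation}\label{eq:poles}
1-i-\beta_j\qquad\text{and}\qquad i-\alpha_j\qquad(i\geq1).
\end{equation}

Write $u_n=\ct(P^n)$, with $P=1$ or $P$ as in \eqref{eq:P}. Consider the vector space of sequences $b_n=\ct((P+y)^nQ)$ as $Q$ varies. It is closed under $b_n\mapsto b_{n+1}$, by replacing $Q$ with $(P+y)Q$. It is also closed under $b_n\mapsto nb_{n-1}$, by replacing $Q$ with $-y\,\partial_y(Q/y)$. It is therefore closed under multiplication by $n$.

So the functions $R'\in\Q(n)$ which are finite on $\Z_{\geq0}$, and for which $(R'(n)u_n)$ lies in this space, form a $\Q[n]$-module. It contains
\[1,\qquad\frac{u_{n+i}}{u_n}\qquad\text{and}\qquad n(n-1)\cdots(n-i+1)\frac{u_{n-i}}{u_n}\]
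for every $i\geq1$. Each point of \eqref{eq:poles} is a pole of one of these functions. By partial fractions the module contains $R$, so $(a_n)$ is a constant term.
\end{proof}

\end{document}
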